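\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CT}{\mathrm{CT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Modularity of tadpole Nahm sums]{A short proof of the modularity of tadpole Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nahm sum of the tadpole Cartan matrix was conjectured to be modular by Calinescu, Milas and Penn. Shi and Wang settled ranks 4 and 5, and Chern, Tran and Wakhare then deduced the general case from Hall--Littlewood identities of Bartlett and Warnaar. We give an elementary proof for all ranks at once. Using only the $q$-binomial theorem and the Jacobi triple product identity, we write the sum as an infinite product times one theta series of rank $r-1$. The main observation is that raising the rank by one is a linear operator with explicit eigenfunctions. The same argument gives the fourteen identities of Shi and Wang in ranks 4 and 5, with no computer verification.
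\end{abstract}
\maketitle

\section{Introduction and main results}
For $|q|<1$ and $n\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ we write
\begin{align*}
&(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n,\\
&j(x;q):=(x,q/x,q;q)_\infty,\qquad J_m:=(q^m;q^m)_\infty,\qquad J_{a,m}:=j(q^a;q^m).
\end{align*}
We put $q^a=e^{2\pi ia\tau}$. A function of $\tau$ is called \emph{modular} if it is holomorphic on the upper half-plane, invariant under a congruence subgroup of $\mathrm{SL}_2(\mathbb{Z})$, and meromorphic at the cusps.

Nahm's problem asks for which rational data $(A,B,C)$, with $A$ a positive definite $r\times r$ matrix, the series
\begin{align*}
\sum_{n\in(\mathbb{Z}_{\geq0})^r}\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}
\end{align*}
is modular; see Zagier \cite{Zagier}. This paper concerns the tadpole Cartan matrix $T_r$. Its diagonal is $(2,\dots,2,1)$, the entries next to the diagonal are $-1$, and the other entries are $0$. Let
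\begin{align}
\chi_r(x_1,\dots,x_r;q):=\sum_{n\in(\mathbb{Z}_{\geq0})^r}\frac{q^{\frac12n^{\mathrm T}T_rn}x_1^{n_1}\cdots x_r^{n_r}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}.
\end{align}
Calinescu, Milas and Penn met this series as the character of a principal subspace.

\begin{conj}[\cite{CMP}]\label{conj-CMP}
For each $r\geq2$, some rational power of $q$ times $\chi_r(1,\dots,1;q)$ is modular.
\end{conj}

The case $r=2$ is in \cite{CMP}, and $r=3$ is due to Milas and Wang \cite{MW}. Shi and Wang \cite{SW} proved the cases $r=4,5$. They use rank reduction formulas, four new triple sum identities, eleven known identities of Rogers--Ramanujan type, and automatic verification of theta function identities.

Chern, Tran and Wakhare \cite{CTW} recently proved the conjecture for every $r$, in the form of a Wronskian formula predicted in \cite{MW}. They also treated $\chi_r(1,\dots,1,q^{1/2};q)$; see also \cite[Section 11]{Milas}. They recognize the sum as a series of Bartlett and Warnaar and then quote four Macdonald-type identities from \cite{BW}. Those identities rest on modified Hall--Littlewood polynomials and the $C_n$ Bailey lemma.

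Our aim is a direct proof that needs none of these results. Let $\eps(m)=1,1,0,-1,-1,0$ for $m\equiv0,1,2,3,4,5\pmod 6$, respectively, and define
\begin{align}
\theta(z):=\sum_{n\in\mathbb{Z}}q^{n^2/2}z^n,\qquad Q(z):=\sum_{m\in\mathbb{Z}}\eps(m)q^{m(m-1)/6}z^m.
\end{align}
For $f$ holomorphic near $|z|=1$, let $\CT[f]$ be the constant term of its Laurent series there. This is also the mean value of $f$ on the unit circle.

\begin{theorem}\label{thm-main}
For every $r\geq1$ we have
\begin{align}\label{eq-main}
\chi_r(1,\dots,1;q)&=\frac{(-q^{1/2};q)_\infty}{(q;q)_\infty^{r-1}}\,\CT\big[Q(z)\theta(z)^{r-1}\big]\\
&=\frac{(-q^{1/2};q)_\infty}{(q;q)_\infty^{r-1}}\sum_{n\in\mathbb{Z}^{r-1}}\eps(N)\,q^{\frac12(n_1^2+\cdots+n_{r-1}^2)+\frac16N(N-1)},\nonumber
\end{align}
where $N=n_1+\cdots+n_{r-1}$. Consequently $q^{-\frac{r(2r+1)}{48(r+2)}}\chi_r(1,\dots,1;q)$ is modular, and Conjecture \ref{conj-CMP} holds in every rank.
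\end{theorem}

The Nahm sum is obtained by applying one linear operator $r$ times to $1/(s;q)_\infty$. This operator has a family of eigenfunctions with eigenvalues $\theta(z)/(q;q)_\infty$. After the first application we have an average of these eigenfunctions with weight $Q(z)$, and \eqref{eq-main} follows.

The argument admits parameters, which account for the companion sums. Let
\begin{align}
\lambda_y(z):=(-q^{1/2}yz,-q^{1/2}y/z;q)_\infty.
\end{align}

\begin{theorem}\label{thm-CT}
Let $0<q<1$, $y>0$ and $t\in\{1,q^{1/2}\}$. Put $y_i=y^{(-1)^{r-i}}$ and $\Lambda(z)=\lambda_{y_1}(z)\cdots\lambda_{y_{r-1}}(z)$. Then
\begin{align}\label{eq-CT-1}
\chi_r(y_1^2,\dots,y_{r-1}^2,ty;q)=(-q^{1/2}ty;q)_\infty\,\CT[Q(tz)\Lambda(z)].
\end{align}
If $r\geq3$, then also
\begin{align}\label{eq-CT-2}
\chi_r(y_1^2,\dots,y_{r-3}^2,q^{-1}y_{r-2}^2,qy_{r-1}^2,y;q)=q^{-1/2}y\,(-q^{1/2}y;q)_\infty\,\CT[zQ(z)\Lambda(z)].
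\end{align}
\end{theorem}

In ranks four and five the constant terms can be evaluated by hand. In rank four we obtain the five identities of \cite[Theorem 1.5]{SW} in the following form.

\begin{theorem}\label{thm-rank4}
Let $R(x_1,x_2,x_3,x_4)=J_2\,\chi_4(x_1,x_2,x_3,x_4;q^2)/(-qx_4;q^2)_\infty$. We have
\begin{align}
R(1,1,1,1)&=\frac{J_4^6J_{10,24}}{J_1J_2^2J_8^3}+2q\frac{J_2J_8^3}{J_1J_4^3}\,j(-q;-q^6),\label{eq-4-1}\\
R(1,q^{-2},q^2,1)&=\frac{J_4^6J_{6,24}}{J_1J_2^2J_8^3}+2\frac{J_2J_8^3}{J_1J_4^3}\,j(-q^3;-q^6),\\
R(1,1,1,q)&=\frac{J_4^8}{J_2^5J_8^3}\,j(q^2;-q^6)+4q^2\frac{J_8^3J_{4,24}}{J_2^2J_4},\\
R(q^2,q^{-2},q^2,1)&=q\frac{J_4^6J_{2,24}}{J_1J_2^2J_8^3}+2\frac{J_2J_8^3}{J_1J_4^3}\,j(q;-q^6),\\
R(q^2,q^{-2},q^2,q^{-1})&=\frac{J_4^8}{2J_2^5J_8^3}\,j(-1;-q^6)+2\frac{J_8^3J_{12,24}}{J_2^2J_4}.\label{eq-4-5}
\end{align}
The corresponding series $q^C\chi_4(x_1,x_2,x_3,x_4;q^2)$ are modular for $C=-\frac14,\frac5{12},0,\frac34,\frac23$, respectively.
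\end{theorem}

In \cite{SW} the identity \eqref{eq-4-5} was conditional on a conjecture. Our proof is unconditional, but we claim no priority for this; see \cite{Li,SW2} for later work on conjectural rank four identities. The nine rank five identities of \cite[Theorem 5.2]{SW} are contained in Theorem \ref{thm-rank5} below.

Section \ref{sec-pre} lists the classical facts that we use and proves two lemmas on constant terms. Theorems \ref{thm-main} and \ref{thm-CT} are proved in Section \ref{sec-proof}. Sections \ref{sec-rank4} and \ref{sec-rank5} derive the product formulas in ranks four and five, and are not needed for Conjecture \ref{conj-CMP}. Section \ref{sec-remark} describes the sources of the method.

\section{Preliminaries}\label{sec-pre}
We prove all identities for $0<q<1$. When the parameters are powers of $q$, both sides are holomorphic in $\tau$, so the identities extend to the upper half-plane.

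Let $p_n(s,a):=(s-a)(s-aq)\cdots(s-aq^{n-1})$. We use the $q$-binomial theorem \cite[Section 1.3]{GR} in the form
\begin{align}\label{qbi}
\sum_{n=0}^\infty\frac{p_n(s,a)}{(q;q)_n}u^n=\frac{(au;q)_\infty}{(su;q)_\infty},\qquad |su|<1.
\end{align}
It includes Euler's identities
\begin{align}\label{euler}
\sum_{n=0}^\infty\frac{u^n}{(q;q)_n}=\frac1{(u;q)_\infty}\quad(|u|<1),\qquad
\sum_{n=0}^\infty\frac{q^{n^2/2}u^n}{(q;q)_n}=(-q^{1/2}u;q)_\infty.
\end{align}
The Jacobi triple product identity \cite[Section 1.6]{GR} is
\begin{align}\label{JTP}
j(x;q)=\sum_{n\in\mathbb{Z}}(-1)^nq^{\binom n2}x^n,\qquad 0<|q|<1,\quad x\neq0.
\end{align}
It gives
\begin{align}\label{lambda-theta}
\lambda_1(z)=\frac{\theta(z)}{(q;q)_\infty},\quad
\lambda_y(z)\lambda_{1/y}(z)=\frac{\theta(yz)\theta(z/y)}{(q;q)_\infty^2},\quad
(1+z^{-1})\lambda_{q^{1/2}}(z)=\frac{\theta(q^{1/2}z)}{(q;q)_\infty}.
\end{align}
The quintuple product identity \cite[Exercise 5.6]{GR}
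\begin{align}\label{QPI}
Q(z)=j(-z;q)\,j(qz^2;q^2)/J_2
\end{align}
is used only in Sections \ref{sec-rank4} and \ref{sec-rank5}. Before that we need just the two symmetries
\begin{align}\label{Q-sym}
Q(1/z)=z^{-1}Q(z),\qquad Q(q/z)=-q^{-1}z^2Q(z),
\end{align}
which follow from $\eps(1-m)=\eps(m)$ and $\eps(-2-m)=-\eps(m)$.

\begin{lemma}\label{lem-moment}
For $|s|<1$ and $t\in\{1,q^{1/2}\}$ we have
\begin{align}\label{eq-moment}
\CT\left[\frac{Q(tz)}{(sz,s/z;q)_\infty}\right]=\frac1{(ts;q)_\infty},\qquad
\CT\left[\frac{zQ(z)}{(sz,s/z;q)_\infty}\right]=\frac s{(s;q)_\infty}.
\end{align}
\end{lemma}
\begin{proof}
Write $g(z)=Q(tz)/(sz,s/z;q)_\infty=\sum_kg_k(s)z^k$ near $|z|=1$. We first deduce from \eqref{Q-sym} that $g_1+g_{-1}=(s+t)g_0$.

(1) Let $t=1$. Then $g(1/z)=g(z)/z$, so $g_1=g_0$. The function
\[
(z-s)g(z)=\frac{zQ(z)}{(sz,qs/z;q)_\infty}
\]
is holomorphic on $q\leq|z|\leq1$ and changes sign under $z\mapsto q/z$. Its constant term is therefore zero, so $g_{-1}=sg_0$.

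(2) Let $t=q^{1/2}$. Then $zg(z)$ changes sign under $z\mapsto1/z$, so $g_{-1}=0$. The function $h(z)=(1-sz)g(z)$ is holomorphic on $1\leq|z|\leq1/q$ and satisfies $h(1/(qz))=h(z)/(tz)$. Comparing constant terms gives $tg_0=g_1-sg_0$.

In both cases it follows that
\[
g_0(qs)=\CT[(1-sz)(1-s/z)g(z)]=(1+s^2)g_0-s(g_1+g_{-1})=(1-ts)g_0(s).
\]
Since $g_0$ is continuous and $g_0(0)=1$, iteration gives the first formula. The second is the relation $g_{-1}=sg_0$ in case (1).
\end{proof}

We need two standard facts about modular functions. Let $\eta(\tau)=q^{1/24}(q;q)_\infty$. First,
\begin{align}\label{weber}
q^{u^2/4-1/48}(-q^{1/2+u};q)_\infty\quad\text{is modular for } u\in\{0,\pm\tfrac12\}.
\end{align}
Up to constants these are Weber's functions $\eta(\tau)^2/(\eta(\tau/2)\eta(2\tau))$ and $\eta(2\tau)/\eta(\tau)$. Second, let $\mathcal{B}$ be a positive definite rational quadratic form in $d$ variables, let $v\in\mathbb{Q}^d$, and let $\omega$ be a function on $(\mathbb{Z}/M\mathbb{Z})^d$ for some $M\geq1$. Then
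\begin{align}\label{theta-modular}
\eta(\tau)^{-d}\sum_{n\in\mathbb{Z}^d}\omega(n)q^{\mathcal{B}(n+v)}\quad\text{is modular}.
\end{align}
This is the transformation law of theta series \cite[Section 2]{Shimura}, applied to the sum and to $\eta^d$.

\begin{lemma}\label{lem-modular}
Let $\delta\in\mathbb{Z}$ and $c,b_1,\dots,b_{r-1}\in\mathbb{Q}$. Put
\[
\sigma=3c-\frac12-\delta+\sum_ib_i,\qquad
D=\frac{(6c-1)^2}{24}+\frac12\sum_ib_i^2-\frac{\sigma^2}{2(r+2)}.
\]
Then $q^D\eta(\tau)^{1-r}\,\CT\big[z^\delta Q(q^cz)\theta(q^{b_1}z)\cdots\theta(q^{b_{r-1}}z)\big]$ is modular.
\end{lemma}
\begin{proof}
The constant term is $\sum_{n\in\mathbb{Z}^{r-1}}\eps(m)q^{e(n)}$, where $m=-\delta-\sum_in_i$ and
\[
e(n)=\tfrac16m(m-1)+cm+\sum_i\big(\tfrac12n_i^2+b_in_i\big).
\]
Let $w_i=n_i+b_i-\sigma/(r+2)$, so that $m+3c-\frac12=3\sigma/(r+2)-\sum_iw_i$. Completing squares gives $e(n)+D=\frac12\sum_iw_i^2+\frac16(\sum_iw_i)^2$. Now apply \eqref{theta-modular}.
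\end{proof}

\section{Proof of the constant term formulas}\label{sec-proof}
Let $\mathcal{A}$ be the Banach algebra of power series $F(s)=\sum_{n\geq0}a_ns^n$ with $\|F\|=\sum_n|a_n|2^{-n}<\infty$. For $y>0$ define
\begin{align}
\K_yF(s):=\sum_{m\geq0}\frac{s^m}{(q;q)_m}\sum_{n\geq0}q^{(n-m)^2/2}y^{n-m}a_n.
\end{align}
Summing over $m$ first shows that $\|\K_yF\|\leq\theta(2y)\|F\|/(q;q)_\infty$. Hence $\K_y$ commutes with convergent sums in $\mathcal{A}$. It also commutes with $\CT$, viewed as the mean value of a continuous $\mathcal{A}$-valued function on $|z|=1$. This justifies all the interchanges below.

With $n_0=0$ we have $n^{\mathrm T}T_rn=\sum_{i=1}^r(n_i-n_{i-1})^2$. Expanding $1/(ts;q)_\infty$ by \eqref{euler}, we obtain for $u_1,\dots,u_r>0$ and $0<t\leq1$
\begin{align}\label{eq-iterate}
\chi_r\Big(\frac{u_1}{u_2},\dots,\frac{u_{r-1}}{u_r},tu_r;q\Big)=\K_{u_1}\cdots\K_{u_r}\frac1{(ts;q)_\infty}\bigg|_{s=0}.
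\end{align}
For $|z|=1$ let
\begin{align}
F_y(s,z):=\frac{(-q^{1/2}ys;q)_\infty}{(sz,s/z;q)_\infty}.
\end{align}
This is an element of $\mathcal{A}$ which depends continuously on $z$.

\begin{lemma}\label{lem-eigen}
For $|t|\leq1$ and $|z|=1$ we have
\begin{align}
\K_y\frac1{(ts;q)_\infty}&=(-q^{1/2}ty;q)_\infty\frac{(-q^{1/2}s/y;q)_\infty}{(ts;q)_\infty},\label{eq-first}\\
\K_yF_y(s,z)&=\lambda_y(z)F_{1/y}(s,z).\label{eq-eigen}
\end{align}
\end{lemma}
\begin{proof}
Put $a=-q^{1/2}y$. By \eqref{euler},
\[
\K_ys^n=q^{n^2/2}y^n(-q^{1/2-n}s/y;q)_\infty=(-q^{1/2}s/y;q)_\infty\,p_n(s,a).
\]
Since $p_{k+n}(s,a)=p_k(s,a)p_n(s,aq^k)$, it follows from \eqref{qbi} that
\begin{align}\label{eq-step}
\K_y\frac{s^k}{(ts;q)_\infty}=(-q^{1/2}s/y;q)_\infty\,p_k(s,a)\frac{(aq^kt;q)_\infty}{(ts;q)_\infty}.
\end{align}
The case $k=0$ is \eqref{eq-first}. Next, \eqref{qbi} gives
\[
F_y(s,z)=\sum_{k\geq0}\frac{(az;q)_kz^{-k}}{(q;q)_k}\cdot\frac{s^k}{(sz;q)_\infty}.
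\]
Apply \eqref{eq-step} with $t=z$ to each term. Using $(az;q)_k(aq^kz;q)_\infty=(az;q)_\infty$ and then \eqref{qbi} once more, we get
\[
\K_yF_y(s,z)=\frac{(-q^{1/2}s/y,az;q)_\infty}{(sz;q)_\infty}\sum_{k\geq0}\frac{p_k(s,a)z^{-k}}{(q;q)_k}
=\frac{(-q^{1/2}s/y,az,a/z;q)_\infty}{(sz,s/z;q)_\infty}.
\]
This is \eqref{eq-eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-first} and Lemma \ref{lem-moment}, with $y=t=1$,
\[
\K_1\frac1{(s;q)_\infty}=(-q^{1/2};q)_\infty\,\CT[Q(z)F_1(s,z)].
\]
Applying \eqref{eq-eigen} $r-1$ times, we obtain
\[
\K_1^{\,r}\frac1{(s;q)_\infty}=(-q^{1/2};q)_\infty\,\CT\big[Q(z)\lambda_1(z)^{r-1}F_1(s,z)\big].
\]
Set $s=0$. Since $F_1(0,z)=1$, \eqref{eq-iterate} and \eqref{lambda-theta} give \eqref{eq-main}. Modularity follows from \eqref{weber} and Lemma \ref{lem-modular} with $\delta=c=b_i=0$. The required power of $q$ has exponent
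\[
-\frac1{48}+\frac1{24}-\frac1{8(r+2)}-\frac{r-1}{24}=-\frac{r(2r+1)}{48(r+2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CT}]
Take $u_i=y_i$ in \eqref{eq-iterate}, and note that $y_r=y$ and $y_{i-1}=1/y_i$. By \eqref{eq-first} and Lemma \ref{lem-moment},
\[
\K_{y_r}\frac1{(ts;q)_\infty}=(-q^{1/2}ty;q)_\infty\,\CT[Q(tz)F_{y_{r-1}}(s,z)].
\]
By \eqref{eq-eigen} we have $\K_{y_i}F_{y_i}=\lambda_{y_i}F_{y_{i-1}}$. Using this for $i=r-1,\dots,1$ and setting $s=0$ proves \eqref{eq-CT-1}.

For \eqref{eq-CT-2}, take $t=1$ and change $u_{r-1}$ to $qy_{r-1}=q/y$. The definition of $\K_y$ shows that $\K_{q/y}F=q^{-1/2}y\,\K_{1/y}(sF)$. By \eqref{eq-first} and the second formula in \eqref{eq-moment},
\[
s\,\K_{y_r}\frac1{(s;q)_\infty}=(-q^{1/2}y;q)_\infty\,\CT[zQ(z)F_{y_{r-1}}(s,z)].
\]
We now apply $\K_{y_{r-1}},\dots,\K_{y_1}$ and set $s=0$ as before.
\end{proof}

\section{The rank four tadpole Nahm sums}\label{sec-rank4}
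In this section $q$ is replaced by $q^2$ in $\theta$, $Q$ and $\lambda_y$, and in the results about them. By \eqref{JTP}, the series $\varphi(q)=\sum_{n\in\mathbb{Z}}q^{n^2}$ and $\psi(q)=\sum_{n\geq0}q^{n(n+1)/2}$ satisfy
\begin{align}\label{phi-psi}
\varphi:=\varphi(q^2)=\frac{J_4^5}{J_2^2J_8^2},\qquad
\overline\varphi:=\varphi(-q^2)=\frac{J_2^2}{J_4},\qquad
\psi:=\psi(q^4)=\frac{J_8^2}{J_4}.
\end{align}
Put $\alpha=J_4/J_8$, $\beta=J_2J_8/J_4^2$, $\gamma=J_2^2/J_1$ and
\[
E=\sum_{n\in\mathbb{Z}}q^{2n^2}z^{2n}=j(-q^2z^{-2};q^4),\qquad
O=\sum_{n\in\mathbb{Z}}q^{2n^2+2n}z^{2n+1}=z\,j(-z^{-2};q^4).
\]
We have
\begin{align}
U&:=\theta(z)^2=\varphi E+2q\psi O,\qquad V:=\theta(qz)\theta(z/q)=2\psi E+\varphi O,\label{UV}\\
W&:=\theta(z)\theta(z/q)=z\,\theta(z)\theta(qz)=\gamma\sum_{n\in\mathbb{Z}}q^{\binom n2}z^n.\label{W}
\end{align}
Here \eqref{UV} follows by passing to the sum and the difference of the two summation indices, and \eqref{W} follows from \eqref{JTP}.

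By \eqref{QPI} we have $Q(z)=\theta(z/q)Q_0$ and $Q(qz)=\theta(z)Q_1$, where
\[
Q_0=j(q^2z^{-2};q^4)/J_4,\qquad Q_1=j(z^{-2};q^4)/J_4.
\]
Merging the infinite products gives
\begin{equation}\label{merge}
\begin{aligned}
Q_0E&=\alpha\,j(q^4z^{-4};q^8),&\qquad Q_0O&=\beta z\,j(-z^{-2};-q^2),\\
Q_1E&=\beta\,j(z^{-2};-q^2),& Q_1O&=\alpha z\,j(z^{-4};q^8).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-rank4}]
Let $M_1,\dots,M_5$ be $J_2^2$ times the left sides of \eqref{eq-4-1}--\eqref{eq-4-5}. For $M_2$ we use \eqref{eq-CT-2} with $y=1$. For $M_1,M_3,M_4,M_5$ we use \eqref{eq-CT-1} with
\[
(y,t)=(1,1),\quad(1,q),\quad(q^{-1},q),\quad(q^{-1},1),
\]
respectively. Since $\Lambda(1/z)=\Lambda(z)$, \eqref{Q-sym} implies
\[
\CT[Q(qz)\Lambda]=\CT[zQ(qz)(1+z^{-1})\Lambda],\qquad
\CT[Q(z)\Lambda]=\tfrac12\CT[Q(z)(1+z^{-1})\Lambda].
\]
We use these two relations for $M_4$ and $M_5$. Then \eqref{lambda-theta} gives
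\begin{align*}
M_1&=\CT[Q(z)\theta(z)^3]=\CT[W\cdot Q_0U],\\
M_2&=q^{-1}\CT[zQ(z)\theta(z)^3]=q^{-1}\CT[zW\cdot Q_0U],\\
M_3&=\CT[Q(qz)\theta(z)^3]=\CT[U\cdot Q_1U],\\
M_4&=\CT[zQ(qz)\theta(qz)^2\theta(z/q)]=\CT[W\cdot Q_1V],\\
M_5&=\tfrac12\CT[Q(z)\theta(qz)^2\theta(z/q)]=\tfrac12\CT[V\cdot Q_0V].
\end{align*}
Applying Lemma \ref{lem-modular} to the middle expressions and using \eqref{weber}, we obtain modularity with the stated values of $C$.

Now expand the right-hand expressions by \eqref{UV}--\eqref{merge}. Each term is a product of two theta series in $z$, so its constant term is a single sum over $n\in\mathbb{Z}$:
\begin{align*}
M_1&=\alpha\gamma\varphi\sum(-1)^nq^{12n^2-2n}+2q\beta\gamma\psi\sum(-1)^{\binom n2}q^{3n^2-2n},\\
M_2&=\alpha\gamma\varphi\sum(-1)^nq^{12n^2-6n}+2\beta\gamma\psi\sum(-1)^{\binom n2}q^{3n^2},\\
M_3&=\beta\varphi^2\sum(-1)^{n+\binom n2}q^{3n^2-n}+4q^2\alpha\psi^2\sum(-1)^nq^{12n^2-8n},\\
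M_4&=q\alpha\gamma\varphi\sum(-1)^nq^{12n^2-10n}+2\beta\gamma\psi\sum(-1)^{n+\binom n2}q^{3n^2-2n},\\
M_5&=\tfrac12\beta\varphi^2\sum(-1)^{\binom n2}q^{3n^2-3n}+2\alpha\psi^2\sum(-1)^nq^{12n^2}.
\end{align*}
In the second sums of $M_1$ and $M_2$ we replaced $n$ by $1-n$. Finally, \eqref{JTP} and \eqref{phi-psi} give \eqref{eq-4-1}--\eqref{eq-4-5}.
\end{proof}

\begin{rem}
The ten terms in Theorem \ref{thm-rank4} are, one by one, those of \cite[Theorem 1.5]{SW}. In either notation each is a monomial times $\prod_{n\geq1}(1-q^n)^{e_n}$, with the same sequence $(e_n)$ of period $24$.
\end{rem}

\section{The rank five tadpole Nahm sums}\label{sec-rank5}
In this section $q$ is replaced by $q^4$ in $\theta$, $Q$ and $\lambda_y$, and we keep the notation \eqref{phi-psi}. By \eqref{QPI} in base $q^{28}$,
\begin{align}
P_a&:=\frac{J_{a,28}J_{28-2a,56}}{J_{56}}=\sum_{n\in\mathbb{Z}}(-1)^n\eps(n)q^{\frac{14}3n(n-1)+an},\label{P}\\
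\overline P_a&:=\frac{j(-q^a;q^{28})J_{28-2a,56}}{J_{56}}=\sum_{n\in\mathbb{Z}}\eps(n)q^{\frac{14}3n(n-1)+an}.\label{Pbar}
\end{align}
For $a\in\{2,6,10\}$ and $k\in\mathbb{Z}$ define
\begin{align}
G_{a,k}:=\frac1{2J_4^4}\Big(\varphi^3P_a+(-1)^k\overline\varphi^{\,3}\,\overline P_a+8q^{5-a/2}\psi^3P_{14-a}\Big).
\end{align}

\begin{theorem}\label{thm-rank5}
As in \cite{SW}, write $S(a,b,c)$ for $\chi_5(q^{4a},q^{-4a},q^{4b},q^{-4b},q^{4c};q^4)$. For every $k\in\mathbb{Z}$ we have
\begin{align}
S(k,k,k/2)&=q^{-2k^2}(-q^{2k+2};q^4)_\infty\,G_{6,k},\label{eq-5-1}\\
S(k,k,(k+1)/2)&=q^{-2k^2}(-q^{2k+4};q^4)_\infty\,G_{2,k},\\
S(k,k-1,k/2)&=q^{2k-2k^2}(-q^{2k+2};q^4)_\infty\,G_{10,k+1}.\label{eq-5-3}
\end{align}
In the nine cases where the last argument $c$ lies in $\{0,\pm\frac12\}$, the function $q^CS(a,b,c)$ is modular. The values of $C$ for the three families are
\[
2k^2+c^2-\tfrac{55}{84},\qquad 2k^2+c^2-\tfrac{31}{84},\qquad 2k^2-2k+c^2+\tfrac{65}{84}.
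\]
\end{theorem}
\begin{proof}
Take $y=q^{2k}$ in Theorem \ref{thm-CT}, and let $H(z)=\theta(yz)^2\theta(z/y)^2$. By \eqref{lambda-theta}, the values of $J_4^4S(a,b,c)/(-q^{2+4c};q^4)_\infty$ for the three families are
\begin{align}\label{three-CT}
\CT[Q(z)H(z)],\qquad\CT[Q(q^2z)H(z)],\qquad q^{2k-2}\,\CT[zQ(z)H(z)].
\end{align}
Lemma \ref{lem-modular} and \eqref{weber} now give the assertion on modularity.

The coefficient of $z^m$ in $H(z)$ is a sum over $n_1+n_2+n_3+n_4=m$. Put
\[
l_1=n_1+n_2-n_3-n_4+2k,\quad l_2=n_1-n_2+n_3-n_4,\quad l_3=n_1-n_2-n_3+n_4.
\]
This is a bijection onto the integer triples with $l_i\equiv m\pmod2$ and $m+l_1+l_2+l_3\equiv2k\pmod4$. The exponent of $q$ becomes $\frac12(m^2+l_1^2+l_2^2+l_3^2)-2k^2$. For odd $m$, exactly one of $(l_1,l_2,\pm l_3)$ satisfies the congruence modulo $4$. Hence
\[
H(z)=q^{-2k^2}\sum_{m\in\mathbb{Z}}\Theta_mq^{m^2/2}z^m,\qquad
\Theta_m=\begin{cases}\frac12\big(\varphi^3+(-1)^{k+m/2}\overline\varphi^{\,3}\big)&\text{if $m$ is even},\\[2pt]
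4q^{3/2}\psi^3&\text{if $m$ is odd}.\end{cases}
\]
Each constant term in \eqref{three-CT} therefore equals $q^{-2k^2}\sum_{\ell\in\mathbb{Z}}\eps(\ell)q^{e(\ell)}\Theta_{\ell+\delta}$, with $\delta$ and $e(\ell)$ as in the table below. Write $\ell=-2n$ or $\ell=2n+1$. In both cases $\eps(\ell)=(-1)^n\eps(n)$, and the last two columns give $e(\ell)-\frac{14}3n(n-1)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{family}&\delta&e(\ell)&\ell=-2n&\ell=2n+1\\\hline
1&0&(7\ell^2-4\ell)/6&6n&8n+\frac12\\
2&0&(7\ell^2+8\ell)/6&2n&12n+\frac52\\
3&1&(7\ell^2+2\ell+3)/6&4n+\frac12&10n+2
\end{array}
\]
By \eqref{P} and \eqref{Pbar}, the three sums over $\ell$ are $J_4^4G_{6,k}$, $J_4^4G_{2,k}$ and $q^2J_4^4G_{10,k+1}$. This proves \eqref{eq-5-1}--\eqref{eq-5-3}.
\end{proof}

\begin{rem}
Setting $z=1$ in \eqref{UV} gives $\varphi(q^2)^2=\varphi(q)^2-4q\psi(q^4)^2$. Substituting this into the first term of $G_{a,k}$ produces the four-term expressions of \cite[Theorem 5.2]{SW}.
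\end{rem}

\section{Concluding remarks}\label{sec-remark}
The separate ingredients of our proof are classical. The function $F_y(s,z)$ is the generating function of the continuous big $q$-Hermite polynomials with parameter $-q^{1/2}y$. The last summation in Lemma \ref{lem-eigen} is a special case of another of their generating functions \cite[Section 3.18]{KS}. Through \eqref{QPI}, the first formula of Lemma \ref{lem-moment} is the Askey--Wilson integral \cite[Section 6.1]{GR} with parameters $(s,t,0,0)$. Proving such integrals by a reflection and a $q$-difference equation is a known method; see Kalnins and Miller \cite{KM}. The use of $q$-Hermite polynomials for identities of this kind goes back to Rogers \cite{Rogers}, and Garrett, Ismail and Stanton \cite{GIS} obtained the Rogers--Ramanujan identities by integrating against the $q$-Hermite weight.

Shi and Wang \cite{SW} already write $n^{\mathrm T}T_rn$ as a sum of squares, sum over the indices one at a time, and use constant terms with alternating parameters. Their calculation introduces a new variable for every two indices. The shape of \eqref{eq-main} was suggested by the level-rank duality between $\mathfrak{sp}_{2k}$ at level $1$ and $\mathfrak{sl}_2$ at level $k$. Related integral formulas for orthosymplectic supercharacters appear in \cite{NO}.

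What appears to be new is the use of \eqref{eq-eigen} for tadpole Nahm sums, which lets one variable $z$ serve for every rank. We have not reproved the Wronskian formula of \cite{CTW}, since modularity does not require it.

\end{document}
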